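\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\n}{\mathbf n}
\newcommand{\M}{\mathbf M}
\newcommand{\I}{\mathbf I}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The extremal process of the spherical $p$-spin model]{A first moment proof of Poisson convergence for the extremal process of the pure $p$-spin spherical model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subag and Zeitouni proved that, for every $p\ge3$, the critical values of the pure $p$-spin spherical model near the ground-state form in the limit a Poisson process of exponential intensity. We give a short, self-contained proof. We show that conditioning on one deep critical point leaves the other deep critical values asymptotically unchanged. This yields a linear differential equation for the Laplace functional. The main tools are the one-point Kac--Rice formula and Slepian's inequality. We use no second moment of the number of critical points, no Parisi formula and no classification of invariant point processes.
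\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $p\ge3$ and independent standard Gaussian variables $J_{i_1,\dots,i_p}$. The pure $p$-spin spherical model is the random function
\begin{equation}
H_N(\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^N J_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}
\end{equation}
on the sphere of radius $\sqrt N$ in $\R^N$. Auffinger, Ben Arous and \v{C}ern\'y \cite{ABC} computed the exponential growth rate $\Theta_p(u)$ of its mean number of critical values below $Nu$; see \eqref{eq:Theta}. Put $\gamma_p=\sqrt{p/(p-1)}$, let $E_0>2/\gamma_p$ be the unique solution of $\Theta_p(-E_0)=0$, and let $c_p=\Theta_p'(-E_0)$.

Set $\iota_p=1$ for even $p$ and $\iota_p=0$ for odd $p$. The \emph{extremal process of critical points} is
\begin{equation}\label{eq:xi}
\xi_N=\frac1{1+\iota_p}\sum_{\sigma:\,\nabla H_N(\sigma)=0}\delta_{H_N(\sigma)-m_N},
\qquad m_N=-E_0N+\frac{\log N}{2c_p}-K_0.
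\end{equation}
Here $\nabla$ is the spherical gradient and, with $s_0\in(0,1)$ defined by $s_0+1/s_0=\gamma_pE_0$,
\begin{equation}\label{eq:K0}
K_0=\frac1{c_p}\log\frac{s_0}{(1+\iota_p)\sqrt{\pi(p-1)(1-s_0^2)}}.
\end{equation}
The purpose of this paper is to give a simpler proof of the following theorem of Subag and Zeitouni \cite{SZ}.

\begin{thm}\label{thm:main}
Let $p\ge3$. As $N\to\infty$, $\xi_N$ converges in distribution, in the vague topology, to the Poisson point process on $\R$ with intensity $e^{c_px}dx$.
\end{thm}

\begin{rem*}
The constant $K_0$ is forced by the requirement that the intensity of $\xi_N$ tend to $e^{c_px}$, and this is its role in \cite[Proposition 3]{SZ}. The closed form printed in equation (2.6) of the arXiv text of \cite{SZ} does not meet this requirement. In the notation of that paper, \eqref{eq:K0} reads
\[
K_0=-\frac{E_0}2+\frac1{c_p}\log\frac{\tilde h(-\gamma_pE_0/2)}{2\sqrt\pi\,(1+\iota_p)}.
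\]
This differs from the printed expression by an overall sign, the position of $1+\iota_p$, and a factor $\sqrt2$. We derive \eqref{eq:K0} in Section \ref{sec:intensity}. Using another constant $K$ in \eqref{eq:xi} only translates the limit, whose intensity becomes $e^{c_p(x+K_0-K)}dx$.
\end{rem*}

We also recover the limiting law of the ground-state.

\begin{cor}\label{cor:GS}
For $p\ge3$ and $x\in\R$,
\[
\lim_{N\to\infty}\P\{\min H_N-m_N\ge x\}=\exp\{-c_p^{-1}e^{c_px}\}.
\]
\end{cor}

\subsection*{Earlier work and related arguments}

The only earlier proof of Theorem \ref{thm:main} that we know is the original one; see also the survey \cite{Survey}. It perturbs $H_N$ by a small independent copy and follows the critical points, in the manner of Biskup and Louidor \cite{BL}. Theorems of Liggett \cite{Liggett} and of Choquet and Deny then show that subsequential limits are Cox processes. Both the near-orthogonality of deep critical points and the identification of the random intensity rest on Subag's second moment computation \cite{Second}. That computation requires the two-point Kac--Rice formula, the analysis of two correlated random determinants, and an optimization over the overlap. The present proof uses no result of \cite{SZ} or \cite{Second}.

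Several of our ingredients have precedents. Comparing a point process with its Palm version is a standard route to Poisson approximation; see Chen and Xia \cite{CX}. Beliaev and Hegde \cite{BH} follow this route for high maxima of a stationary Gaussian field in the plane. The decomposition of $H_N$ around a critical point, and the covering of deep level sets by caps, appear in Subag \cite{Gibbs}. Huang and Sellke \cite{HS} bound the ground-state on bands around a conditioned critical point, up to an error $o(N)$, by Guerra's interpolation \cite{Guerra}. Lemma \ref{lem:band} is a quantitative bound of this kind. We derive it from an exponential form of Slepian's inequality, which Stojnic \cite{Stojnic} applied to the unconditioned pure model. Finally, the idea of following nondegenerate critical points under a perturbation is taken from \cite{SZ}, although our perturbation is a different one.

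\subsection*{Method of proof: conditioning and comparison}

We rescale and change sign, setting
\[
f(\sigma)=-\frac1NH_N(\sqrt N\sigma),\qquad u_x=-\frac{m_N+x}N,
\]
for $\sigma$ in the unit sphere $\Sph=\Sph^{N-1}$. An atom of $\xi_N$ at $x$ corresponds to a critical point of $f$ with value $u_x$. Let $\n=(0,\dots,0,1)$, $q=q(\sigma)=\sigma_N$ and $\ell=\ell(\sigma)=\langle\nabla f(\n),\sigma\rangle$. Sorting the monomials of $f$ by their degree in $\sigma_N$ gives
\begin{equation}\label{eq:decomp}
f=f(\n)q^p+q^{p-1}\ell+f^\perp,
\end{equation}
where $f^\perp$ collects the monomials of degree at most $p-2$ in $\sigma_N$. The three terms are independent. Hence
\begin{equation}
f_x=u_xq^p+f^\perp
\end{equation}
has the law of $f$ conditioned on $f(\n)=u_x$ and $\nabla f(\n)=0$. By the Kac--Rice formula, the field seen from a critical point with value $u_x$ has the law of $f_x$ weighted by
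\begin{equation}
D_x=\frac{|\det\nabla^2f_x(\n)|}{\E|\det\nabla^2f_x(\n)|}.
\end{equation}

The proof consists of three propositions. The first is a first moment computation of the type carried out in \cite{ABC,SZ}.

\begin{prop}\label{prop:intensity}
The intensity measure of $\xi_N$ has a density $\nu_N$. Uniformly in $|x|\le N^{1/4}$,
\[
\nu_N(x)=(1+o(1))e^{c_px}\qquad\text{and}\qquad\E D_x^2=O(1).
\]
\end{prop}

The second says that symmetric functionals do not feel the weight $D_x$. Let $\mathscr P$ be the space of homogeneous polynomials of degree $p$ on $\R^N$.

\begin{prop}\label{prop:weight}
Fix $x\in\R$. If $F=F_N:\mathscr P\to[0,1]$ is measurable and invariant under permutations of the coordinates, then
\[
\E\{D_xF(f)\}=\E F(f)+O(N^{-1/2}).
\]
\end{prop}

The third says that passing from $f$ to $f_x$ adds an atom at $x$ and hardly moves the others. For a continuous, compactly supported $h:\R\to[0,\infty)$ and $\varphi\in\mathscr P$, put
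\[
\Lambda(\varphi)=\frac1{1+\iota_p}\sum_{\sigma\in\Sph:\,\nabla\varphi(\sigma)=0}h(-N\varphi(\sigma)-m_N)\in[0,\infty],
\]
so that $\Lambda(f)=\int h\,d\xi_N$.

\begin{prop}\label{prop:coupling}
For fixed $x$ and $h$, $\Lambda(f_x)-\Lambda(f)\to h(x)$ in probability.
\end{prop}

The reason for Proposition \ref{prop:coupling} is that $f-f_x$ is a form of degree $p\ge3$ in the two variables $q$ and $\ell$. At the relevant points other than $\pm\n$, we show that both variables are $O(N^{-2/5})$. There $N(f-f_x)=O(N^{-1/5})$.

\subsection*{Structure of the paper}

Section \ref{sec:notation} fixes notation and states the standard facts we use. Section \ref{sec:main} deduces Theorem \ref{thm:main} and Corollary \ref{cor:GS} from the three propositions, which are proved in Sections \ref{sec:intensity}, \ref{sec:weight} and \ref{sec:coupling}. The bound on bands needed for the last of them is proved in Section \ref{sec:band}.

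\section{Notation and standard facts}\label{sec:notation}

Throughout, $N$ is large, and ``with high probability'' means with probability tending to $1$. Constants, including those in $O(\cdot)$, are deterministic and independent of $N$. We write
\[
c=c_p,\qquad \gamma=\gamma_p,\qquad \delta=(\gamma E_0-2)/3>0,\qquad \eta=N^{-2/5}.
\]
The spherical Hessian is denoted by $\nabla^2$, and the largest eigenvalue by $\lmax$.

\subsection*{The constants}
For $u>2/\gamma$, write $\gamma u=s+1/s$ with $s\in(0,1)$. In this parametrization the rate function of \cite{ABC} is
\begin{equation}\label{eq:Theta}
\Theta_p(-u)=\frac12+\frac12\log(p-1)-\frac{u^2}2+\Omega(\gamma u),\qquad \Omega(s+1/s)=\frac{s^2}2-\log s.
\end{equation}
Define
\[
z=\frac{p-1}{s_0^2}-1>p-2,\qquad w=\frac z{1+z}=1-\frac{s_0^2}{p-1}.
\]
Since $\Omega'(s+1/s)=s$, we have $c=E_0-\gamma s_0=w/(\gamma s_0)>0$. Since $1+s_0^2=\gamma s_0E_0$, the equation $\Theta_p(-E_0)=0$ reads $\log(1+z)=cE_0$. Consequently,
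\begin{equation}\label{eq:ident}
pc^2=wz,\qquad cE_0=c^2+w=\log(1+z).
\end{equation}

\subsection*{The field at the pole}
The covariance of $f$ is $\langle\sigma,\tau\rangle^p/N$. The coefficients of distinct monomials are independent centered Gaussians, and the variance of each is $1/N$ times the corresponding multinomial coefficient. In particular, $f(\n)\sim\mathcal N(0,1/N)$ and $\nabla f(\n)\sim\mathcal N(0,(p/N)\I)$.

If $\varphi\in\mathscr P$ has symmetric $p$-linear form $T$, and $v$ is a unit vector orthogonal to $\sigma\in\Sph$, then
\begin{equation}\label{eq:hess}
\nabla^2\varphi(\sigma)[v,v]=p(p-1)T(\sigma,\dots,\sigma,v,v)-p\varphi(\sigma).
\end{equation}
Therefore, as in \cite[Lemma 3.2]{ABC},
\begin{equation}\label{eq:GOE}
\nabla^2f_x(\n)=\sqrt{p(p-1)}\,(\M-\gamma u_x\I).
\end{equation}
Here $\M$ is a symmetric $(N-1)\times(N-1)$ matrix whose entries $\M_{jk}$, $j\le k$, are independent centered Gaussians of variance $(1+\mathbf 1_{j=k})/N$. It is a function of the coefficients of the monomials of degree exactly $p-2$ in $\sigma_N$.

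By polarization, the operator norm of $T$ is at most $e^p\max_\Sph|\varphi|$. Also, a rotation of the plane spanned by $\sigma$ and $\tau$ that takes $\sigma$ to $\tau$ moves every unit vector by at most $|\sigma-\tau|$. With \eqref{eq:hess}, this shows that for a constant $C_p$ depending only on $p$,
\begin{equation}\label{eq:lip}
\varphi\ \text{ and }\ \lmax(\nabla^2\varphi)\ \text{ are Lipschitz on $\Sph$ with constant }C_p\max_\Sph|\varphi|.
\end{equation}

\subsection*{The Kac--Rice formula}
For measurable $G:\Sph\times\mathscr P\to[0,\infty]$,
\[
\E\sum_{\sigma:\,\nabla f(\sigma)=0}G(\sigma,f)=\int_\Sph\E\big\{|\det\nabla^2f(\sigma)|\,G(\sigma,f)\,\big|\,\nabla f(\sigma)=0\big\}\Big(\frac N{2\pi p}\Big)^{\frac{N-1}2}d\sigma .
\]
For bounded continuous $G$ this is \cite[Theorem 6.4 and Proposition 6.5]{AW}, which apply because $f$ is smooth and $\nabla f(\sigma)$ is a nondegenerate Gaussian vector. The general case follows since both sides define finite measures on $\Sph\times\mathscr P$.

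Suppose that $G(O\sigma,\varphi\circ O^{-1})=G(\sigma,\varphi)$ for all orthogonal $O$. Let $\mu$ be the uniform probability measure on $\Sph$, and let $B\subset\Sph$ be measurable. Rotating $\sigma$ to $\n$ and conditioning on $f(\n)=u_x$ gives
\begin{equation}\label{eq:palm}
\frac1{1+\iota_p}\,\E\sum_{\sigma\in B:\,\nabla f(\sigma)=0}G(\sigma,f)=\mu(B)\int_\R\nu_N(x)\,\E\{D_xG(\n,f_x)\}\,dx,
\end{equation}
where, with $\omega_N=2\pi^{N/2}/\Gamma(N/2)$ denoting the area of $\Sph$,
\begin{equation}\label{eq:nu}
\nu_N(x)=\frac{\omega_N}{1+\iota_p}\Big(\frac N{2\pi p}\Big)^{\frac{N-1}2}\frac{e^{-Nu_x^2/2}}{\sqrt{2\pi N}}\,\E|\det\nabla^2f_x(\n)|.
\end{equation}
In particular, $\nu_N$ is the density of the intensity measure of $\xi_N$.

\subsection*{Gaussian estimates}
We use three further textbook facts.
\begin{enumerate}
\item Slepian's inequality \cite[Theorem 2.2.1]{AT}. Let $Y$ and $Y'$ be continuous centered Gaussian fields on a compact metric space, with equal variances. If the covariance of $Y$ is everywhere at least that of $Y'$, then $\max Y$ is stochastically dominated by $\max Y'$.
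\item Concentration \cite[Section 2.3]{AGZ}. If $U$ is a $K$-Lipschitz function of a standard Gaussian vector, then $\E e^{t(U-\E U)}\le e^{t^2K^2/2}$ for all real $t$.
\item The spectral edge \cite[Theorem 2.1.22]{AGZ}: $\lmax(\M)\to2$ in probability.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:GS}, assuming Propositions \ref{prop:intensity}, \ref{prop:weight} and \ref{prop:coupling}}\label{sec:main}

Fix a continuous, compactly supported $h\ge0$, and let $\mathcal L_N(t)=\E e^{-t\Lambda(f)}$ for $t\in[0,1]$. Since $\E\Lambda(f)<\infty$, this function is continuously differentiable. For $t>0$, apply \eqref{eq:palm} with $G(\sigma,\varphi)=h(-N\varphi(\sigma)-m_N)e^{-t\Lambda(\varphi)}$ to get
\[
-\mathcal L_N'(t)=\E\{\Lambda(f)e^{-t\Lambda(f)}\}=\int h(x)\nu_N(x)\,\E\{D_xe^{-t\Lambda(f_x)}\}\,dx.
\]
Fix $x$ and $t$. By Proposition \ref{prop:coupling}, the bounded variable $e^{-t\Lambda(f_x)}-e^{-th(x)}e^{-t\Lambda(f)}$ tends to $0$ in $L^2$. As $\E D_x^2=O(1)$, the Cauchy--Schwarz inequality and then Proposition \ref{prop:weight} yield
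\[
\E\{D_xe^{-t\Lambda(f_x)}\}=e^{-th(x)}\E\{D_xe^{-t\Lambda(f)}\}+o(1)=e^{-th(x)}\mathcal L_N(t)+o(1).
\]
The left-hand side lies in $[0,1]$. So Proposition \ref{prop:intensity} and bounded convergence give, for each $t\in(0,1]$,
\[
\mathcal L_N'(t)+\Phi'(t)\mathcal L_N(t)\to0,\qquad\text{where}\quad\Phi(t)=\int(1-e^{-th(x)})e^{cx}dx.
\]
The expression on the left is bounded uniformly in $t$ and $N$. Multiply it by $e^{\Phi(t)}$ and integrate over $[0,1]$. Since $\mathcal L_N(0)=1$ and $\Phi(0)=0$, we obtain
\[
\E\exp\Big\{-\int h\,d\xi_N\Big\}=\mathcal L_N(1)\to\exp\Big\{-\int(1-e^{-h(x)})e^{cx}dx\Big\}.
\]
The limit is the Laplace functional of the Poisson process with intensity $e^{cx}dx$. Convergence of Laplace functionals is equivalent to convergence in distribution \cite[Theorem 4.2]{Kallenberg}, so Theorem \ref{thm:main} follows.

For the corollary we also use the tail bound \eqref{eq:max} below. It implies that, with high probability, $\xi_N$ has no atom below $-N^{1/4}$. By Proposition \ref{prop:intensity} and Markov's inequality,
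\[
\limsup_{N\to\infty}\P\{\min H_N-m_N<-L\}\le e^{-cL}/c.
\]
Since $\min H_N-m_N$ is the leftmost atom of $\xi_N$, it remains to apply Theorem \ref{thm:main} to the interval $[-L,x)$ and let $L\to\infty$. \qed

\section{Proof of Proposition \ref{prop:intensity}}\label{sec:intensity}

We first evaluate the determinant in \eqref{eq:nu}.

\begin{lem}\label{lem:det}
Uniformly in $v=s+1/s\in[2+2\delta,2+4\delta]$, where $s\in(0,1)$,
\[
\E|\det(v\I-\M)|=(1+o(1))\frac{s\,e^{N\Omega(v)}}{\sqrt{1-s^2}},\qquad
\E\{\det(v\I-\M)^2\}=O(1)\big(\E|\det(v\I-\M)|\big)^2.
\]
\end{lem}

\begin{proof}
In the expansion of $\det(v\I-\M)$ over permutations, only involutions have nonzero mean. With $Z$ a standard Gaussian, the number of involutions with $k$ transpositions is $\binom{N-1}{2k}\E Z^{2k}$, and each contributes $(-1/N)^kv^{N-1-2k}$. Thus
\[
\E\det(v\I-\M)=\E\Big(v+\frac{iZ}{\sqrt N}\Big)^{N-1}
=s\,e^{N\Omega(v)}\,\E\Big\{\Big(1+\frac{isZ}{\sqrt N}\Big)^{N-1}e^{-is\sqrt NZ}\Big\},
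\]
where in the second step we shifted the contour of integration by $is\sqrt N$. The last integrand converges to $e^{s^2Z^2/2}$, uniformly in $s$, and is bounded in modulus by this limit. As $s$ stays away from $1$, its mean converges to $(1-s^2)^{-1/2}$ uniformly.

To pass to the absolute value, we use the concentration of linear statistics, as in \cite{GZ}. Let
\[
U=\sum_j\log\max\{|v-\lambda_j(\M)|,\delta\},
\]
where $\lambda_j(\M)$ are the eigenvalues. By the Hoffman--Wielandt inequality, $U$ is a $(\sqrt N/\delta)$-Lipschitz function of $\M$ in the Hilbert--Schmidt norm. It is therefore a $(\sqrt2/\delta)$-Lipschitz function of the standardized entries of $\M$. Concentration and Jensen's inequality give
\[
\E e^{2U}\le e^{4/\delta^2}(\E e^U)^2.
\]
We always have $|\det(v\I-\M)|\le e^U$, and $\det(v\I-\M)=e^U$ if $\lmax(\M)\le2+\delta$. Hence, by the Cauchy--Schwarz inequality,
\[
\E\big|e^U-\det(v\I-\M)\big|\le2\big(\E e^{2U}\big)^{1/2}\,\P\{\lmax(\M)>2+\delta\}^{1/2}=o(\E e^U).
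\]
So $\E\det(v\I-\M)$, $\E|\det(v\I-\M)|$ and $\E e^U$ are asymptotically equal, and both claims follow.
\end{proof}

Uniformly in $|x|\le N^{1/4}$ we have $\gamma u_x\to\gamma E_0=2+3\delta$, so the lemma applies with $v=\gamma u_x$, and $s\to s_0$. In view of \eqref{eq:GOE}, this proves $\E D_x^2=O(1)$. Stirling's formula gives
\[
\omega_N\Big(\frac N{2\pi}\Big)^{N/2}=(1+o(1))\sqrt{N/\pi}\,e^{N/2}.
\]
Inserting these estimates in \eqref{eq:nu} and recalling \eqref{eq:Theta}, we find
\[
\nu_N(x)=(1+o(1))\frac{s_0\,e^{N\Theta_p(-u_x)}}{(1+\iota_p)\sqrt{\pi N(p-1)(1-s_0^2)}}.
\]
By Taylor expansion at $-E_0$,
\[
N\Theta_p(-u_x)=cx+\tfrac12\log N-cK_0+O(N^{-1/2}).
\]
With $K_0$ as in \eqref{eq:K0}, this gives $\nu_N(x)=(1+o(1))e^{cx}$. \qed

\section{Proof of Proposition \ref{prop:weight}}\label{sec:weight}

For $1\le i\le N$, let $D^{(i)}$ be the variable $D_x$ computed after exchanging the coordinates $\sigma_i$ and $\sigma_N$ in $f$. This exchange preserves both $F(f)$ and the law of $f$. Hence
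\begin{equation}\label{eq:sym}
\E\{D_xF(f)\}-\E F(f)=\Cov(F(f),D_x)=\Cov\Big(F(f),\frac1N\sum_{i=1}^ND^{(i)}\Big).
\end{equation}
By \eqref{eq:GOE}, $D^{(i)}$ depends only on the coefficients of monomials of degree $p-2$ in $\sigma_i$. A monomial of degree $p$ has at most $p/(p-2)\le3$ such variables. Thus each coefficient of $f$ enters at most three of the $D^{(i)}$.

We conclude with the variance drop inequality, which goes back to Hoeffding \cite{Hoeffding}; see also \cite{MB}. Reveal the independent coefficients of $f$ one at a time, and let $\Delta_kY$ be the $k$-th increment of the Doob martingale of a variable $Y$. For each $k$, at most three of the $\Delta_kD^{(i)}$ are nonzero. Therefore
\[
\Var\sum_iD^{(i)}=\sum_k\E\Big(\sum_i\Delta_kD^{(i)}\Big)^2\le3\sum_i\sum_k\E\big(\Delta_kD^{(i)}\big)^2=3N\Var D_x.
\]
So \eqref{eq:sym} is at most $(3\,\E D_x^2/N)^{1/2}$ in absolute value. By Proposition \ref{prop:intensity}, this is $O(N^{-1/2})$. \qed

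\section{Auxiliary results and the proof of Proposition \ref{prop:coupling}}\label{sec:coupling}

We need three lemmas. The first is the comparison of \cite[Corollary 2]{Stojnic}, written for a general mixture.

\begin{lem}\label{lem:slepian}
Let $Q$ be a polynomial with nonnegative coefficients and $Q(0)=0$. Let $X$ be a continuous centered Gaussian field on $\Sph^{d-1}$, $d\le N$, with covariance $Q(\langle\sigma,\tau\rangle)/N$. Then for every $\zeta>0$,
\begin{equation}\label{eq:slepian}
\frac2N\log\E e^{Nc\max X}\le c^2Q(1)+\frac{c^2Q'(1)}\zeta+\log(1+\zeta).
\end{equation}
\end{lem}

\begin{proof}
Let $Z\in\R$ and $g\in\R^d$ be standard Gaussians, with $Z$ independent of $X$. The fields
\[
X(\sigma)+\sqrt{(Q'(1)-Q(1))/N}\,Z\qquad\text{and}\qquad\sqrt{Q'(1)/N}\,\langle g,\sigma\rangle
\]
have equal variances. The first has the larger covariance, because $1-R^k\le k(1-R)$ for $R\in[-1,1]$. By Slepian's inequality,
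\[
e^{Nc^2(Q'(1)-Q(1))/2}\,\E e^{Nc\max X}\le\E e^{c\sqrt{NQ'(1)}\,|g|}.
\]
With $\theta=\zeta/(1+\zeta)$, the exponent on the right is at most $\theta|g|^2/2+Nc^2Q'(1)/(2\theta)$. Since $\E e^{\theta|g|^2/2}=(1+\zeta)^{d/2}$, the lemma follows.
\end{proof}

For $X=\pm f$ and $\zeta=z$, the right-hand side of \eqref{eq:slepian} equals $2cE_0$, by \eqref{eq:ident}. Markov's inequality then shows that
\begin{equation}\label{eq:max}
\max_\Sph|f|\le E_0+\eta^2\quad\text{with probability at least }1-2e^{-cN^{1/5}}.
\end{equation}
On this event, by \eqref{eq:decomp} and \eqref{eq:lip}, the quantities $|\nabla f(\n)|$, $\max|f^\perp|$ and $\max|f_x|$ (for fixed $x$) are bounded by a constant depending only on $p$.

The second lemma describes the highest critical points of $f$. Let
\[
\mathscr C(L)=\{\sigma\in\Sph:\ \nabla f(\sigma)=0,\ f(\sigma)\ge u_L\}.
\]

\begin{lem}\label{lem:deep}
Fix $L,x\in\R$. The cardinality of $\mathscr C(L)$ is tight as $N\to\infty$. With high probability, $\lmax(\nabla^2f_x(\n))\le-2\delta$, and every $\sigma\in\mathscr C(L)$ satisfies
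\[
|q(\sigma)|\le\eta,\qquad\lmax(\nabla^2f(\sigma))\le-2\delta.
\]
\end{lem}

\begin{proof}
By \eqref{eq:max}, it suffices to consider critical points with values $u_y$, $y\in[-N^{1/4},L]$. Their mean number is $O(1)$ by Proposition \ref{prop:intensity}, which gives tightness. By \eqref{eq:palm}, the mean number of those with $|q|>\eta$ is a constant at most times $\mu(|q|>\eta)\le1/(N\eta^2)\to0$.

By \eqref{eq:GOE}, on the event $\lmax(\M)\le2+\delta$ we have $\lmax(\nabla^2f_y(\n))\le-2\delta$ for all $|y|\le N^{1/4}$. This proves the claim about $f_x$. By \eqref{eq:palm} and the Cauchy--Schwarz inequality, it also bounds the mean number of points that violate the Hessian condition by
\[
2\int_{-N^{1/4}}^L\nu_N(y)\,(\E D_y^2)^{1/2}\,\P\{\lmax(\M)>2+\delta\}^{1/2}\,dy=o(1).\qedhere
\]
\end{proof}

The third lemma confines the high points of $f_x$ that are away from the poles. Its proof is in Section \ref{sec:band}.

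\begin{lem}\label{lem:band}
For every $q_*\in(0,1)$ there are $\kappa,C>0$ such that, with high probability,
\begin{equation}\label{eq:band}
f^\perp+E_0|q|^p+\kappa q^2+\eta|\ell|\le E_0+C\eta^2\qquad\text{everywhere on }\{|q|\le q_*\}.
\end{equation}
\end{lem}

\subsection{Proof of Proposition \ref{prop:coupling}, assuming Lemma \ref{lem:band}}

Choose $L$ so that $h$ is supported in $[1-L,L-1]$. By \eqref{eq:lip}, there is $r=r(p)\in(0,1)$ such that, on the event in \eqref{eq:max}, both $\lmax(\nabla^2f)$ and $\lmax(\nabla^2f_x)$ change by at most $\delta/2$ over geodesic distance $r$. Put $q_*=\cos r$, and let $B_\sigma$ be the closed cap of geodesic radius $r$ around $\sigma$. Caps of this radius are geodesically convex. Hence a function with negative definite Hessian on $B_\sigma$ has at most one critical point there.

We work on the intersection of the events in \eqref{eq:max}, Lemma \ref{lem:deep} and Lemma \ref{lem:band}, which has high probability. The argument on this event is deterministic.

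\emph{Step 1: the size of the perturbation.}
Let
\[
V=f-f_x=(f(\n)-u_x)q^p+q^{p-1}\ell.
\]
This is a form of degree $p\ge3$, with bounded coefficients, in two linear functions of bounded norm. In particular, $V=O(q^2)$ on $\Sph$.

Suppose that $|q(\sigma)|\le q_*$ and $f_x(\sigma)\ge E_0-O(\eta^2)$. Since $u_x=E_0+o(\eta^2)$, the bound \eqref{eq:band} forces $|q(\sigma)|+|\ell(\sigma)|=O(\eta)$. Therefore
\begin{equation}\label{eq:V}
V(\sigma)=O(\eta^3),\qquad|\nabla V(\sigma)|=O(\eta^2),\qquad\|\nabla^2V(\sigma)\|_{\rm op}=O(\eta).
\end{equation}
This applies to every $\sigma\in\mathscr C(L)$, because there $|q|\le\eta$ and $f_x=f-V\ge u_L-O(\eta^2)$.

\emph{Step 2: the high critical points of $f$ persist.}
Let $\sigma\in\mathscr C(L)$. By Lemma \ref{lem:deep}, \eqref{eq:V} and the choice of $r$, the Hessians of both $f$ and $f_x$ are at most $-\delta\I$ on $B_\sigma$. So for $\tau\in B_\sigma$ at distance $d$ from $\sigma$,
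\begin{equation}\label{eq:concave}
f(\tau)\le f(\sigma)-\frac\delta2d^2,\qquad f_x(\tau)\le f_x(\sigma)+O(\eta^2)\,d-\frac\delta2d^2.
\end{equation}
It follows that the maximum of $f_x$ over $B_\sigma$ is attained at a point $\hat\sigma$ within distance $O(\eta^2)$ of $\sigma$. This point is interior, so it is the unique critical point of $f_x$ in $B_\sigma$. By \eqref{eq:V} and \eqref{eq:concave},
\begin{equation}\label{eq:shift}
f_x(\hat\sigma)=f(\sigma)+O(\eta^3).
\end{equation}
Distinct points of $\mathscr C(L)$ are more than $r$ apart, so the map $\sigma\mapsto\hat\sigma$ is injective. Also $\hat\sigma\ne\pm\n$, since $q(\hat\sigma)=O(\eta)$.

\emph{Step 3: no other high critical points appear.}
Let $\tau\ne\pm\n$ be a critical point of $f_x$ with $f_x(\tau)\ge u_{L-1}$. The Hessian of $f_x$ is negative definite on $B_\n$, so $\n$ is its only critical point there. By homogeneity, $-\n$ is its only critical point in $B_{-\n}$. Thus $|q(\tau)|\le q_*$, and \eqref{eq:V} holds at $\tau$. As $\eta^3=o(1/N)$, we get $f(\tau)\ge u_L$.

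Let $\sigma$ maximize $f$ over the connected component of $\{f\ge u_L\}$ that contains $\tau$. Then $\sigma\in\mathscr C(L)$, since otherwise we could increase $f$ within the component by following the gradient. By \eqref{eq:max} and \eqref{eq:concave}, on the boundary of $B_\sigma$ we have
\[
f\le E_0+\eta^2-\delta r^2/2<u_L.
\]
So the component lies in $B_\sigma$. The uniqueness in Step 2 gives $\tau=\hat\sigma$.

\emph{Step 4: conclusion.}
The poles $\pm\n$ contribute exactly $h(x)$ to $\Lambda(f_x)$. Indeed, for even $p$ both have value $u_x$, while for odd $p$ the value at $-\n$ is $-u_x$, which contributes nothing. By Steps 2 and 3,
\[
\Lambda(f_x)-\Lambda(f)-h(x)=\frac1{1+\iota_p}\sum_{\sigma\in\mathscr C(L)}\big[h(-Nf_x(\hat\sigma)-m_N)-h(-Nf(\sigma)-m_N)\big].
\]
By \eqref{eq:shift}, the two arguments of $h$ differ by $O(N\eta^3)=O(N^{-1/5})$. Since $h$ is uniformly continuous and the number of terms is tight, the sum tends to $0$ in probability. \qed

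\section{Proof of Lemma \ref{lem:band}}\label{sec:band}

We apply Lemma \ref{lem:slepian} on each latitude. The resulting exponent is the function
\begin{align*}
\psi(q)={}&c^2\big(1-q^{2p}-pq^{2p-2}(1-q^2)\big)+w(1-q^{2p-2})\\
&+\log\big(1+z(1-q^2)\big)-2cE_0(1-q^p),\qquad q\in[0,1].
\end{align*}

\begin{lem}\label{lem:psi}
For every $q_*\in(0,1)$ there is $\kappa>0$ such that $\psi(q)\le-2c\kappa q^2$ on $[0,q_*]$.
\end{lem}

\subsection{Proof of Lemma \ref{lem:band}, assuming Lemma \ref{lem:psi}}

Fix a latitude $q\in[-q_*,q_*]$ and a sign. For $\rho\in\Sph^{N-2}$, let $X(\rho)$ be the value of $f^\perp\pm\eta\ell$ at the point $(\sqrt{1-q^2}\,\rho,\,q)$. Since $f^\perp$ and $\ell$ are independent, $X$ is a field as in Lemma \ref{lem:slepian}, with
\[
Q(R)=\sum_{k=2}^p\binom pkq^{2(p-k)}(1-q^2)^kR^k+p\eta^2(1-q^2)R.
\]
By the binomial theorem,
\[
Q(1)\le1-q^{2p}-pq^{2p-2}(1-q^2)+p\eta^2,\qquad Q'(1)=p(1-q^2)(1-q^{2p-2}+\eta^2).
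\]
Take $\zeta=z(1-q^2)$ in \eqref{eq:slepian}. Using $pc^2=wz$ and $pc^2+w=z$, we get
\[
\frac2N\log\E\exp\big\{Nc\,(\max X+E_0|q|^p-E_0)\big\}\le\psi(|q|)+z\eta^2\le-2c\kappa q^2+z\eta^2.
\]
By Markov's inequality, with probability at least $1-e^{-N\eta^2}$,
\[
\max X+E_0|q|^p+\kappa q^2\le E_0+\frac{z+2}{2c}\,\eta^2.
\]
Since $N\eta^2=N^{1/5}$, with high probability this holds simultaneously for both signs and all $q\in N^{-1}\mathbb Z\cap[-q_*,q_*]$. Every point with $|q|\le q_*$ is within distance $O(1/N)$ of one of these latitudes. On the event in \eqref{eq:max}, the left-hand side of \eqref{eq:band} is $O(1)$-Lipschitz, by \eqref{eq:lip}. As $1/N\le\eta^2$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:psi}}

Clearly $\psi(1)=0$, and $\psi(0)=0$ by \eqref{eq:ident}. Put
\[
A=1+z(1-q^2),\qquad b=b(q)=q^{p-2}A.
\]
We differentiate, using $pc^2=wz$, $pcE_0=w(z+p)$ and $z=w(1+z)$. The derivative factorizes:
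\begin{equation}\label{eq:factor}
\begin{aligned}
\psi'(q)&=2wq\Big[(z+p)q^{p-2}-(p-1)q^{2p-4}A-\frac{1+z}A\Big]\\
&=\frac{2wq}A\,(b-1)\big(1+z-(p-1)b\big).
\end{aligned}
\end{equation}
We check below that the last factor is positive on $[0,1]$. Granting this, $\psi'$ has the sign of $b-1$.

On $[0,\infty)$ the function $b$ first increases and then decreases. Moreover $b(0)=0$, $b(1)=1$ and $b'(1)=p-2-2z<0$. So on $(0,1)$, $b-1$ changes sign exactly once, from negative to positive. Thus $\psi$ strictly decreases and then strictly increases, whence $\psi<0$ on $(0,1)$. By \eqref{eq:factor}, $\psi(q)/q^2\to-w$ as $q\to0$. The lemma follows by compactness.

It remains to check the last factor in \eqref{eq:factor}. Since $A=(1+z)(1-wq^2)$, we must show that
\begin{equation}\label{eq:last}
(p-1)q^{p-2}(1-wq^2)<1\qquad\text{for }q\in[0,1].
\end{equation}
We first bound $z$ from below. By \eqref{eq:ident},
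\[
\frac z{1+z}\Big(1+\frac zp\Big)=\log(1+z)\ge\frac{3z(2+z)}{6+6z+z^2}.
\]
The inequality holds for all $z\ge0$, since the difference of its two sides vanishes at $0$ and has derivative $z^4(1+z)^{-1}(6+6z+z^2)^{-2}$. Solving for $p$ and using $z>p-2\ge1$ gives
\[
\frac{p-2}z\le\frac{2+z}{3+2z}\le\frac35,\qquad\text{so}\qquad\frac{p-2}w=p-2+\frac{p-2}z\le p-\frac75.
\]
Over $q\ge0$, the left-hand side of \eqref{eq:last} is largest at $q^2=(p-2)/(pw)$. It is therefore at most
\[
2\Big(1-\frac1p\Big)\Big(1-\frac7{5p}\Big)^{\frac{p-2}2}\le2\exp\Big\{-\frac2{2p-1}-\frac{7(p-2)}{10p-7}\Big\},
\]
where we used $\log(1-t)\le-2t/(2-t)$ for $t\in[0,1)$. Finally, for $p\ge3$,
\[
\frac2{2p-1}+\frac{7(p-2)}{10p-7}=\frac7{10}+\frac{18p-49}{10(2p-1)(10p-7)}>\frac7{10}>\log2.
\]
This proves \eqref{eq:last}. \qed

\begin{thebibliography}{99}

\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

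\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{ABC} A. Auffinger, G. Ben Arous and J. \v{C}ern\'y, Random matrices and complexity of spin glasses, \emph{Comm. Pure Appl. Math.} 66 (2013), 165--201.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{BH} D. Beliaev and A. Hegde, High local maxima of stationary smooth Gaussian fields, arXiv:2602.20434.

\bibitem{BL} M. Biskup and O. Louidor, Extreme local extrema of two-dimensional discrete Gaussian free field, \emph{Comm. Math. Phys.} 345 (2016), 271--304.

\bibitem{CX} L. H. Y. Chen and A. Xia, Stein's method, Palm theory and Poisson process approximation, \emph{Ann. Probab.} 32 (2004), 2545--2569.

\bibitem{Guerra} F. Guerra, Broken replica symmetry bounds in the mean field spin glass model, \emph{Comm. Math. Phys.} 233 (2003), 1--12.

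\bibitem{GZ} A. Guionnet and O. Zeitouni, Concentration of the spectral measure for large matrices, \emph{Electron. Commun. Probab.} 5 (2000), 119--136.

\bibitem{Hoeffding} W. Hoeffding, A class of statistics with asymptotically normal distribution, \emph{Ann. Math. Statist.} 19 (1948), 293--325.

\bibitem{HS} B. Huang and M. Sellke, A constructive proof of the spherical Parisi formula, arXiv:2311.15495.

\bibitem{Kallenberg} O. Kallenberg, \emph{Random Measures}, 3rd ed., Akademie-Verlag and Academic Press, 1983.

\bibitem{Liggett} T. M. Liggett, Random invariant measures for Markov chains, and independent particle systems, \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978), 297--313.

\bibitem{MB} M. Madiman and A. Barron, Generalized entropy power inequalities and monotonicity properties of information, \emph{IEEE Trans. Inform. Theory} 53 (2007), 2317--2329.

\bibitem{Stojnic} M. Stojnic, Ground state energies of multipartite $p$-spin models -- partially lifted RDT view, arXiv:2509.05916.

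\bibitem{Second} E. Subag, The complexity of spherical $p$-spin models -- a second moment approach, \emph{Ann. Probab.} 45 (2017), 3385--3450.

\bibitem{Gibbs} E. Subag, The geometry of the Gibbs measure of pure spherical spin glasses, \emph{Invent. Math.} 210 (2017), 135--209.

\bibitem{Survey} E. Subag, Geometry of spherical spin glasses, arXiv:2601.15966.

\bibitem{SZ} E. Subag and O. Zeitouni, The extremal process of critical points of the pure $p$-spin spherical spin glass model, \emph{Probab. Theory Related Fields} 168 (2017), 773--820; arXiv:1509.03098.

\end{thebibliography}

\end{document}
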